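# Implementation beyond correlated equilibrium: Maskin monotonicity and external-regret learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** With lotteries and transfers, Maskin monotonicity characterizes the social choice functions that are implementable in correlated equilibrium. Many familiar learning rules, however, need not approach correlated equilibrium. We show that, with two or more agents, the same condition characterizes implementation under all mean-based learning. This covers fictitious play, multiplicative weights and unconditional regret matching, and it comes with a bound on the number of rounds that miss the target. We then turn to arbitrary no-regret learners, that is, to coarse correlated equilibrium. Here Maskin monotonicity is insufficient for every number of agents. On generic domains it is nevertheless sufficient with four or more agents, and four cannot be lowered. All mechanisms are finite.

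## 1 Introduction

Maskin (1999) identified monotonicity as the central condition for Nash implementation. Banerjee, Chen and Sun (2025), henceforth BCS, show that with lotteries and transfers it characterizes implementation in correlated equilibrium (CE). Their motivation is learning: agents who control their *conditional* regrets approach the set of CE (Hart and Mas-Colell, 2000).

The simplest learning rules keep only one cumulative score for each message. This includes the regret-matching rule that BCS simulate. The general guarantee for such no-regret rules is convergence to the larger set of coarse correlated equilibria (CCE), and fictitious play lacks even that. A mechanism that implements in CE therefore need not work for these agents.

This paper makes three contributions.

1. For any number of agents and any Maskin-monotonic social choice function (SCF), one finite mechanism implements both in CE and under all mean-based learning (Theorem 1). In $T$ rounds it misses the target $O(1)$ times under fictitious play and, in expectation, $O(\sqrt T)$ times under unconditional regret matching.
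2. Maskin monotonicity characterizes implementation in CCE whenever three agents' types are not needed to identify the state (Theorem 2). With four or more agents this holds generically, and the SCF is otherwise unrestricted.
3. The unconditional version of Theorem 2 is false for every number of agents. With two or three agents it fails on an open set of utilities (Theorem 3).

For environments outside Theorem 2, we characterize CCE implementation only by a finite system of inequalities (Remark 1), not by a condition on contour sets. As in BCS, off-path transfers may be large and need not balance.

## 2 Mechanism and Proof of Implementation

### 2.1 Environment

We use the model of BCS. The agents are $\mathcal I=\{1,\dots,I\}$ with $I\ge2$, and $\Theta\subseteq\prod_i\Theta_i$ is a finite set of states. The agents know the state and the designer does not. Outcomes lie in $X=\Delta(A)\times\mathbb R^I$, and type $\theta_i$ has utility
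$$u_i\big((y,t),\theta_i\big)=v_i(y,\theta_i)+t_i,$$
where $v_i$ is a bounded expected utility. Distinct types of an agent rank lotteries differently, and no type is indifferent among all lotteries.

An SCF is a map $f:\Theta\to X$. We write $\ell(\theta)$ for the lottery in $f(\theta)$.

### 2.2 Implementation

A mechanism consists of finite message sets $M_i$ and a map $g:M\to X$, which includes all transfers. Put $U_i(m;\theta)=u_i(g(m),\theta_i)$. A profile $m$ is *good* at $\theta$ if $g(m)=f(\theta)$, and *bad* otherwise.

A distribution $\sigma\in\Delta(M)$ is a CE if no agent gains by replacing one of his messages with another whenever it is drawn. It is a CCE if no agent gains by always sending one fixed message. A mechanism *implements $f$ in CE* (respectively *in CCE*) if, at each state, every such equilibrium is supported on good profiles.

The next definition is a pathwise form of the mean-based property of Braverman et al. (2018).

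**Definition 1.** A sequence $m^1,\dots,m^T$ is *$D$-mean-based* at $\theta$ if, for each agent $i$ and all but at most $D$ rounds $n$,
$$\sum_{s<n}U_i(m_i^n,m_{-i}^s;\theta)\ \ge\ \max_{m_i}\sum_{s<n}U_i(m_i,m_{-i}^s;\theta)-D.\tag{1}$$
A mechanism *implements $f$ under mean-based learning* if there is a constant $C$ such that, for all $\theta$, $T$ and $D\ge0$, every such sequence has at most $C(D+1)$ bad rounds.

### 2.3 Maskin Monotonicity

A type $\tau\in\Theta_i$ *challenges* a state $c$ if $\ell(c)$ does not maximize $v_i(\cdot,\tau)-v_i(\cdot,c_i)$ over $\Delta(A)$. By quasilinearity, this holds exactly when some outcome is weakly worse than $f(c)$ for $c_i$ and strictly better for $\tau$. Agent $i$ is a *whistle-blower against $c$ at $\theta$* if $\theta_i$ challenges $c$.

**Definition 2.** An SCF is *Maskin monotonic* if there is a whistle-blower against $c$ at $\theta$ whenever $f(c)\ne f(\theta)$.

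### 2.4 The Mechanism

**Theorem 1.** *For every $I\ge2$, the following are equivalent.*

1. *The SCF $f$ is Maskin monotonic.*
2. *Some mechanism implements $f$ under mean-based learning.*
3. *One mechanism implements $f$ both in CE and under mean-based learning.*

Clearly (3) implies (2). Suppose (2) holds. By the law of large numbers, independent draws from a Nash equilibrium are almost surely $o(T)$-mean-based. Hence every Nash equilibrium is supported on good profiles. If there is no whistle-blower against $c$ at $\theta$, a Nash equilibrium at $c$ remains one at $\theta$, so $f(c)=f(\theta)$. This gives (1). The same argument shows that monotonicity is necessary for implementation in CCE.

It remains to construct a mechanism for (3).

#### 2.4.1 Dictator Lotteries and Menus

**Lemma 1** (Abreu and Matsushima, 1992). *Each agent $i$ has lotteries $y_i(\tau)$, $\tau\in\Theta_i$, with $v_i(y_i(\tau),\tau)>v_i(y_i(\tau'),\tau)$ whenever $\tau\ne\tau'$.*

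The next lemma is a strict form of the best challenge scheme of Chen et al. (2022). An *option* for agent $i$ is a lottery together with a transfer to $i$.

**Lemma 2.** *Fix an agent $i$, a type $\tau^\circ$ and a finite nonempty set $Y$ of lotteries. Call $(y,-v_i(y,\tau^\circ))$, for $y\in Y$, the basic options. Call $\tau$ a challenger if no $y\in Y$ maximizes $v_i(\cdot,\tau)-v_i(\cdot,\tau^\circ)$ over $\Delta(A)$. One can add one option for each challenger so that:*

- *each challenger strictly prefers his own option to every other option;*
- *every other type strictly prefers his best basic option to every added option.*

The proof is in the Appendix. Apply the lemma with $\tau^\circ=c_i$ and $Y=\{\ell(c)\}$, and shift transfers so that the basic option is $f(c)$. We obtain outcomes $x_i(c,\tau)$, equal to $f(c)$ when $\tau$ does not challenge $c$, such that
$$u_i(x_i(c,\tau),\tau)>u_i(x_i(c,\tau'),\tau)\quad\text{if }\tau\ne\tau'\text{ and at least one of them challenges }c.\tag{2}$$

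#### 2.4.2 Message Space and Outcome Function

Each agent $i$ reports a type $\tau_i\in\Theta_i$. Agent 1 also makes a *claim* $c\in\Theta$, and agent 2 also reports a type $p\in\Theta_1$ for agent 1.

Before fines, the outcome is $\frac1I\sum_jh_j$, where
$$h_j=\begin{cases}(1-\varepsilon)\,x_j(c,\tau_j)+\dfrac{\varepsilon}{I}\displaystyle\sum_i\big(y_i(\tau_i),0\big)&\text{if }\tau_j\text{ challenges }c,\\[6pt] f(c)&\text{otherwise.}\end{cases}$$
Choose $\varepsilon>0$ small enough that the strict preferences in (2) hold for $h_i$, whatever the other reports are.

#### 2.4.3 Transfer Rule

Let $K$ be one plus the largest difference in agent 1's utility between two pre-fine outcomes, over all his types. There are two fines.

- Agent 1 pays $2K$ if $\tau_j$ challenges $c$ for some $j\ne1$. Otherwise he pays $K$ if $p$ challenges $c$.
- Agent 2 pays $1$ if $p\ne\tau_1$ and at least one of $p,\tau_1$ challenges $c$.

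No agent's fine depends on his report of his own type.

### 2.5 Proof of Implementation

The proof has three steps. We first compare payoffs profile by profile. We then show that a moderate number of wrong claims makes all relevant reports truthful from then on. Finally, we show that wrong claims cannot have built up a large lead before that time, so they soon disappear.

Fix the true state $\theta$. A claim is *right* if no $\theta_i$ challenges it, and *wrong* otherwise. The claim $\theta$ is right, and by monotonicity every right claim $c$ has $f(c)=f(\theta)$. Let $W_1$ be the set of claims challenged by $\theta_j$ for some $j\neq1$, and let $W_0$ be the set of remaining wrong claims.

A report of agent $i$'s type (namely $\tau_i$, or $p$ when $i=1$) is *accurate* if it equals $\theta_i$, or if neither it nor $\theta_i$ challenges the current claim.

**Claim 1.** *The following hold at every profile.*

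(a) *Replacing $\tau_i$ by $\theta_i$ never hurts agent $i$. It strictly helps if $\tau_i$ is inaccurate, or if $\tau_i\neq\theta_i$ and some $\tau_j$ with $j\neq i$ challenges $c$.*

(b) *If $\tau_1$ is accurate, replacing $p$ by $\theta_1$ never hurts agent 2. It strictly helps if $p$ is inaccurate.*

(c) *If the claim is right and all reports are accurate, the profile is good.*

(d) *Suppose $\tau_j=\theta_j$ for all $j\ne1$. Then any message with a right claim pays agent 1 at least $1$ more than any message with a claim in $W_1$. If also $p=\theta_1$, the same holds for claims in $W_0$.*

*Proof.* For (a), apply (2) to $h_i$ and Lemma 1 to the other $h_j$.

For (b), the report $p=\theta_1$ is not fined when $\tau_1$ is accurate. Suppose $p$ is inaccurate. If $\tau_1=\theta_1$, the fine is due by definition. Otherwise neither $\tau_1$ nor $\theta_1$ challenges $c$, so $p$ does, and the fine is again due.

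In (c), no report challenges the claim.

In (d), a right claim costs at most $K$, and nothing if $p=\theta_1$. A claim in $W_1$ costs $2K$. A claim in $W_0$ costs $K$ if $p=\theta_1$. ∎

**Claim 2.** *Every CE is supported on good profiles.*

*Proof.* By (a) and then (b), all reports are accurate on the support. Take a profile in the support with a wrong claim. A whistle-blower's accurate report is truthful and challenges the claim, so by (a) all the $\tau_j$ are truthful. If the claim is in $W_0$, then also $p=\theta_1$. By (d), agent 1 gains by replacing his message with $(c,\tau_1)=(\theta,\theta_1)$ at every profile of the support where he sends it. So only right claims occur, and (c) applies. ∎

Now fix a $D$-mean-based sequence. We write $O(D)$ for a bound $C(D+1)$ with $C$ depending only on the environment and the mechanism. A round is *regular* if (1) holds for every agent. At most $ID$ rounds are irregular.

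**Claim 3.** *Suppose that, against the actual play of the others, $m_i'$ is weakly better than $m_i$ in all but $O(D)$ rounds, and strictly better in a set $E$ of rounds. Then there is $N=O(D)$ such that $m_i$ is never sent in a regular round preceded by $N$ rounds of $E$. In particular, $m_i$ is sent in only $O(D)$ rounds of $E$.*

*Proof.* The game is finite, so strict gains are at least some $\beta>0$ and losses are bounded. After $N$ rounds of $E$, the cumulative lead of $m_i'$ over $m_i$ is at least $\beta N-O(D)$. For suitable $N=O(D)$ this exceeds $D$. ∎

**Claim 4.** *All reports are accurate in all but $O(D)$ rounds. Moreover, there is $N'=O(D)$ such that:*

- *after $N'$ wrong claims, $\tau_j=\theta_j$ for all $j\ne1$ in every regular round;*
- *after $N'$ claims in $W_0$, also $p=\theta_1$ in every regular round.*

*Proof.* Apply Claim 3 to each message with a false $\tau_i$ and its truthful replacement. By Claim 1(a), the $\tau_i$ are accurate outside $O(D)$ rounds. Claim 1(b) then allows us to apply Claim 3 to each message with a false $p$, so $p$ too is accurate outside $O(D)$ rounds.

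Consider a round with a wrong claim and accurate reports. Some whistle-blower reports truthfully in it. Hence, by Claim 1(a), every false type report of every agent $j\ne1$ would have been strictly improved in that round. If the claim is in $W_0$, the same is true of every false $p$, by Claim 1(b). Claim 3 now gives both statements. ∎

**Claim 5.** *There are only $O(D)$ wrong claims.*

*Proof.* We first note the following:

$(*)$ If round $n$ is preceded by only $O(D)$ wrong claims, then some message with a right claim has cumulative payoff within $O(D)$ of the maximum at $n$.

Indeed, take the message sent in the last regular round before $n$ with a right claim. It was within $D$ of the maximum then, and only $O(D)$ rounds have passed since. If there is no such round, then $n=O(D)$ and any right claim will do.

Suppose that $N'$ wrong claims occur, since otherwise we are done. Apply $(*)$ just after the $N'$-th, obtaining a message $r$. By Claims 4 and 1(d), in every later regular round $r$ gains at least $1$ on every message with a claim in $W_1$. Irregular rounds cost $O(D)$ in total. After $O(D)$ further rounds, therefore, (1) excludes all these messages. So there are $O(D)$ claims in $W_1$.

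Now suppose that $N'$ claims in $W_0$ occur. Only $O(D)$ wrong claims have been made by the time of the $N'$-th, so $(*)$ applies again. From then on $p=\theta_1$ in regular rounds, and the same argument bounds the number of claims in $W_0$. ∎

Claims 1(c), 2, 4 and 5 prove Theorem 1.

### 2.6 Coarse Correlated Equilibria

We now allow arbitrary no-regret learners.

**Definition 3.** A set $J$ of agents is a *jury* if one of the following holds.

(a) $|J|\ge3$, and the types of the agents outside $J$ determine the state.

(b) $|J|\ge4$, and these types together with the value of $f$ determine the state.

**Theorem 2.** *Suppose a jury exists. Then $f$ is implementable in CCE if and only if it is Maskin monotonic. The mechanism can be taken to be direct. Along any sequence of play, the number of bad rounds is then at most a constant times the largest cumulative external regret.*

A jury exists for every SCF in each of the following cases.

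- $I\ge4$ and some agent has different types in all states. This is the generic case when utilities are assigned state by state.
- Three of the agents have state-independent preferences. Adding three informed referees to any problem therefore suffices.
- $I\ge|\Theta|+2$. Choosing agents one at a time, each refining the partition of $\Theta$, we find at most $|\Theta|-1$ whose types determine the state.

Some such hypothesis is needed.

**Theorem 3.**

(a) *For every $I\ge2$, some Maskin-monotonic SCF on a finite product domain is not implementable in CCE by any finite mechanism.*

(b) *For $I\in\{2,3\}$, there is such an SCF in an environment where each agent's type determines the state. The example survives all sufficiently small perturbations of the utilities.*

Thus, on generic domains, the equivalence between monotonicity and CCE implementability holds exactly when $I\ge4$. We prove Theorem 3 in Section 3.

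### 2.7 Proof of Theorem 2

Only sufficiency remains. In a direct mechanism each agent reports a state. Given positive weights $\lambda_i$, define the *weighted regret*
$$R_\theta(m)=\sum_i\lambda_i\big[U_i(\theta,m_{-i};\theta)-U_i(m;\theta)\big].$$
We will arrange that $R_\theta\ge0$ everywhere and $R_\theta>0$ at bad profiles. This suffices, because $R_\theta$ has nonpositive expectation in any CCE. Summing $R_\theta$ over rounds gives the bound on bad rounds.

We construct the mechanism with the lotteries $\ell(\theta)$ and zero transfers as targets. At the end, we pay each agent $i$ his transfer under $f$ at the state reported by a fixed juror other than $i$. This changes no regret. It gives the correct transfers because, as we will see, $R_\theta(m)=0$ only when all jurors report states with outcome $f(\theta)$.

#### 2.7.1 Tests and Schemes

Call a lottery *interior* if it maximizes none of the functions $v_i(\cdot,\tau)-v_i(\cdot,\tau')$ with $\tau\ne\tau'$. By Lemma 1, the average $\bar y$ of all dictator lotteries is interior. So is any mixture that puts positive weight on $\bar y$.

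**Lemma 3.** *Fix states $c,a$ and a set $S$ of agents with positive weights $\lambda_i$. There are interior lotteries $z_i(c,a)$ and transfers $s_i(c,a)$ whose gains*
$$\gamma_i(\theta)=v_i(z_i(c,a),\theta_i)+s_i(c,a)-v_i(\ell(c),\theta_i)$$
*satisfy $\gamma_i(c)<0$ for all $i\in S$. If $S$ contains a whistle-blower against $c$ at $a$, they also satisfy $\sum_{i\in S}\lambda_i\gamma_i(a)>0$.*

*Proof.* Give each whistle-blower a lottery at which $v_i(\cdot,a_i)-v_i(\cdot,c_i)$ is larger than at $\ell(c)$. Give the others $\ell(c)$. Choose transfers with $\gamma_i(c)=0$. Then mix in a little of $\bar y$, and set each transfer slightly below the level that restores $\gamma_i(c)=0$. ∎

A *scheme* on $C\subseteq\Theta$ is a direct mechanism for $J$ alone, with reports in $C$ and positive weights, that has two properties:

- a unanimous report $\theta$ yields $\ell(\theta)$ and no transfers;
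- $R_\theta(m)>0$ for all $\theta\in C$ and all $m\neq(\theta,\dots,\theta)$.

**Lemma 4.** *Let $|J|\ge4$, and let $\mathcal C$ be a collection of disjoint sets of states. Suppose that, for all distinct $c,a$ in the same set, $J$ contains a whistle-blower against $c$ at $a$. Then the sets in $\mathcal C$ have schemes with common weights.*

The proof is in the Appendix. Call the agents in $L=\mathcal I\setminus J$ *leaders*. Partition $\Theta$ into *classes* according to the leaders' types. By Definition 3, $f$ is injective on each class.

The classes have schemes with common weights $(\lambda_j)_{j\in J}$. In case (a) this is trivial, since classes are singletons. In case (b) it follows from Lemma 4, since a whistle-blower within a class must be a juror.

If $L$ is empty we are done, so assume it is not. Take the tests of Lemma 3 for all agents, using weight $\lambda_j$ for jurors and weight $1$ for leaders. In $R_\theta$, leaders will have weight $\Lambda$.

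#### 2.7.2 Outcome Function and Transfer Rule

Write $m_{i,i}$ for agent $i$'s own type in his report. Let $C(m)$ be the class with leader types $(m_{i,i})_{i\in L}$, or the empty set if there is none.

A set of jurors is *united* if their reports have the same value of $f$, and *unanimous* if their reports coincide. A jury that is not united is *split*. Since $|J|\geq3$, at most one member of a split jury has united colleagues.

We use constants $\delta\ll1\ll K_1\ll K_2\ll K_3\ll K_4\ll\Lambda$, chosen in this order. Transfers not mentioned below are zero.

**United jury.** A leader *objects* if the value of $f$ at his report differs from the jury's.

- **(U1)** If the jury is not unanimous, its common lottery is chosen, and each objector pays $K_2/\Lambda$.
- **(U2)** If it is unanimous on $c$, an objector $i$ *contests* if $m_{i,i}\ne c_i$. For each contesting $i$, the lottery $z_i(c,m_i)$ is chosen with probability $1/\Lambda$, and $i$ receives $s_i(c,m_i)/\Lambda$. The remaining probability goes to $\ell(c)$. If anyone contests, each juror pays $K_1$.

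**Split jury.** The lottery is
$$(1-\delta)\,b(m_J)+\frac{\delta}{|L|}\sum_{i\in L}y_i(m_{i,i}).$$
If all jurors report states in one class, $b(m_J)$ is the lottery of that class's scheme. If juror $j$ reports $a$ and the other jurors report a state $c$ from another class, it is $z_j(c,a)$. Otherwise it is $\bar y$. The transfers are as follows.

- **(S1)** If all jurors report states in $C(m)$, they receive the scheme's transfers.
- **(S2)** If one juror $j$ reports $a\notin C(m)$ and the others are unanimous on $c\in C(m)$, then $j$ receives $s_j(c,a)$ and the other jurors pay $K_1$.
- **(S3)** In all other cases, a juror receives $K_3$ if his colleagues are united. If they are not, he pays $K_4$ when his own report is outside $C(m)$.

Jurors who are united with reports in $C(m)$ are unanimous. If the whole jury is so united, nobody contests, and the outcome agrees with the scheme.

We choose $\delta$ small enough that errors of order $\delta$ preserve the finitely many strict inequalities of the schemes and tests.

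#### 2.7.3 Proof of Implementation

Fix $\theta$. A *deviation* always means a switch to the report $\theta$. The term $O(1)$ denotes a bound independent of the $K$'s and of $\Lambda$.

**Claim 6.** *If the jury is split, then $R_\theta(m)>0$.*

*Proof.* Leaders affect their payoffs only through the dictator lotteries. If $\theta\notin C(m)$, some leader misreports his own type. His weighted regret is then of order $\Lambda\delta$, and no leader's regret is negative. The jurors' terms are bounded independently of $\Lambda$, so $R_\theta(m)>0$.

Suppose $\theta\in C(m)$. The leaders' regrets are then zero.

In (S1), $R_\theta(m)$ equals the scheme's weighted regret up to $O(\delta)$.

In (S2) with $\theta=c$, we have $R_\theta(m)=-\lambda_j\gamma_j(c)+O(\delta)>0$. In (S2) with $\theta\ne c$, a deviation by any juror other than $j$ leads to (S3) and saves him $K_1$. All remaining terms are $O(1)$.

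In (S3), some juror pays $K_4$. Otherwise every juror outside $C(m)$ would have united colleagues. There would then be exactly one such juror, and we would be in (S2). No juror pays $K_4$ after deviating, and all other terms are $O(K_3)$. ∎

**Claim 7.** *If the jury is united on an outcome other than $f(\theta)$, then $R_\theta(m)>0$.*

*Proof.* Any juror's deviation splits the jury.

Suppose first that the jury is unanimous on some $c\in C(m)$. If $\theta\in C(m)$, the leaders' regrets are zero and the scheme's inequality applies up to $O(\delta)$.

If instead $\theta\notin C(m)$, use the tests for $(c,\theta)$. Juror $j$'s deviation leads to (S2) and gains $\gamma_j(\theta)+O(\delta)$. A leader with $\theta_i\ne c_i$ has weighted regret $\gamma_i(\theta)$. A leader with $\theta_i=c_i$ has regret $0$, which exceeds $\gamma_i(\theta)$. Monotonicity and Lemma 3 give $R_\theta(m)>0$.

Now suppose the jury is not unanimous on a state in $C(m)$. Since $|J|\ge3$, some juror's colleagues are also not unanimous on such a state. His deviation leads to (S3) and earns $K_3$. Every other juror who deviates has united colleagues, and so loses at most $O(1)$. The leaders' weighted regrets are at least $-K_2-O(1)$. Hence $R_\theta(m)>0$. ∎

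**Claim 8.** *If the jury is united on $f(\theta)$, then either $R_\theta(m)>0$, or $R_\theta(m)=0$ and $m$ yields $\ell(\theta)$ with no transfers.*

*Proof.* Deviations keep the jury united.

Consider (U1) with no objector, or (U2) with no contest. The outcome is $\ell(\theta)$ with no transfers, and no deviation changes the deviator's payoff. So $R_\theta(m)=0$.

In (U1) with an objector, that leader has weighted regret $K_2$. No leader has negative regret, and the jurors' terms are $O(K_1)$.

In (U2) with a contest and $c=\theta$, each contesting leader has weighted regret $-\gamma_i(c)>0$, and all other regrets vanish. If $c\ne\theta$, each juror's deviation leads to (U1) and saves $K_1$, while the remaining terms are $O(1)$. ∎

Claims 6–8 prove Theorem 2.

### 2.8 Related Literature

The closest work is BCS. The mechanism of Theorem 1 is a simplified version of theirs, and its CE property is their result. In particular, the device of having a second agent monitor self-challenges comes from BCS. Combining challenges with the dictator lotteries of Abreu and Matsushima (1992) is due to Chen et al. (2022). Theorem 1 adds the guarantee for mean-based learning and the bound on bad rounds.

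Cabrales (1999), Cabrales and Ponti (2000) and Cabrales and Serrano (2011) study implementation under other adaptive dynamics. Feng, Yu and Chen (2022) obtain truthful convergence for learning agents in peer prediction.

Mean-based learners are known to abandon iteratively strictly dominated strategies; see the discussion in Durmann and Kleber (2026). That fact cannot yield Theorem 1, because rationalizable implementation by finite mechanisms requires a stronger form of monotonicity (Chen et al., 2021). Nisan and Zerah (2026) show in a pricing game that standard algorithms can avoid outcomes that CCE permits. Theorems 1 and 3 exhibit such a gap for implementation.

CCE goes back to Hannan (1957) and Moulin and Vial (1978). Our weighted regrets are dual variables in the tradition of Hart and Schmeidler (1989). Ahunbay and Bichler (2024) and Sandomirskiy and Wincelberg (2026) use such certificates to study uniqueness of CCE in a given game. Here a single mechanism must carry a certificate for every state.

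## 3 Regret Minimization: Guarantees and Counterexamples

### 3.1 Standard Heuristics

Theorem 1 is pathwise, so different agents may use different rules from the following list. We assume that agents randomize independently given the past.

**Fictitious play.** An agent who best responds to the empirical joint distribution of the others has $D=0$. If all agents do so, the total number of bad rounds is bounded.

**Multiplicative weights.** Suppose the learning rates are at least $\eta$ up to round $T$. A message trailing the best one by more than $(\log T)/\eta$ has probability at most $1/T$. The expected number of bad rounds is therefore $O(1+(\log T)/\eta)$.

**Unconditional regret matching.** Let $Q_n$ be an agent's vector of cumulative regrets. He plays in proportion to $Q_n^+$. If no regret is positive, we let him choose a message of maximal regret. His message then trails the best one by at most $\|Q_n^+\|$.

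The rule makes the conditional expectation of $Q_n^+\cdot(Q_{n+1}-Q_n)$ zero. Hence, for a suitable constant $b$, the process $\|Q_n^+\|^2+b(T-n)$ is a nonnegative supermartingale. The maximal inequality gives $\mathbb E\max_{n\le T}\|Q_n^+\|\le2\sqrt{bT}$. The expected number of bad rounds is $O(\sqrt T)$.

### 3.2 Certificates

A *certificate* at $\theta$ is a family $\alpha_i\in\mathbb R_+^{M_i}$ such that
$$R^\alpha_\theta(m)=\sum_i\sum_{m_i'}\alpha_i(m_i')\big[U_i(m_i',m_{-i};\theta)-U_i(m;\theta)\big]$$
is nonnegative everywhere and positive at bad profiles. Write $\alpha_i=\lambda_i\sigma_i$, where $\sigma_i$ is a mixed message, chosen arbitrarily if $\lambda_i=0$.

**Lemma 5.** *A mechanism implements $f$ in CCE if and only if it has a certificate at every state. For any certificate, $\sigma=\prod_i\sigma_i$ is a Nash equilibrium supported on good profiles.*

*Proof.* The first statement is Farkas' lemma applied to the CCE inequalities.

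Under $\sigma$, the expectation of $R^\alpha_\theta$ is zero, so $\sigma$ is supported on good profiles. Under $(m_i,\sigma_{-i})$, the expectation is $\lambda_i[U_i(\sigma;\theta)-U_i(m_i,\sigma_{-i};\theta)]$, and it is nonnegative. If $\lambda_i>0$, agent $i$ is therefore best responding. If $\lambda_i=0$, the expectation vanishes, so every message of $i$ yields $f(\theta)$. ∎

**Remark 1.** Interpreting a report $\theta$ by agent $i$ as his mixed message in a certificate at $\theta$ gives a direct mechanism. Thus $f$ is implementable in CCE if and only if there are a direct mechanism and state-dependent weights $\lambda_i^\theta\ge0$ for which $R_\theta\ge0$, with strict inequality at bad profiles.

Both counterexamples use one counting fact. Suppose certificates are given at a grid $\{1,\dots,N\}^I$ of states. Label each state with an agent whose weight there is smallest. Some label $k$ covers at least a fraction $1/I$ of the grid, so:

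$(\dagger)$ Some line in direction $k$ contains at least $N/I$ states at which agent $k$ has the smallest weight.

### 3.3 Proof of Theorem 3(a)

Let $N=I^2+1$. The alternatives are $x$ and the $I$-element subsets $B$ of $\{1,\dots,N\}$. Every type values $x$ at $0$. Each agent has the following types, and $\Theta$ is the full product.

| Type | Value of alternative $B'$ |
|---|---|
| $\rho_r$, for $1\le r\le N$ | $-1$ if $r\in B'$, and $2I+1$ otherwise |
| $\pi_B$, for each $B$ | $-1$ if $B'=B$, and $2I+1$ otherwise |
| $h$ | $1$ |
| $l$ | $-(2I+3)$ |

The SCF chooses $x$ if nobody has type $h$, and otherwise the uniform lottery on $A$. It makes no transfers.

This SCF is Maskin monotonic. Every type other than $h$ has a negative entry, so an agent whose type changes to $h$ is a whistle-blower against $x$. Any agent whose type changes is a whistle-blower against the uniform lottery.

Suppose a mechanism implements $f$ in CCE, and fix certificates. Apply $(\dagger)$ to the grid of $\rho$-types. We obtain an agent $k$, a set $G$ with $|G|=I+1$, and states $\theta^r=(\rho_r,\theta_{-k})$ for $r\in G$ at which $k$ has the smallest weight. Denote their certificates by $\alpha^r_i=\lambda_i^r\sigma_i^r$.

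Let $a$ be the state in which $k$ has type $h$ and all others have type $l$. We will find a Nash equilibrium at $a$ with outcome $x\neq f(a)$, a contradiction.

If some $\lambda_k^r=0$, then $\sigma^r$ is such an equilibrium. Agent $k$ cannot change the outcome, and type $l$ finds every departure from $x$ less attractive than $\theta_j$ does. So assume that all the weights are positive. Define $\alpha=\sum_{r\in G}\alpha^r/\lambda_k^r$, and write $\alpha_i=\Lambda_i\sigma_i$. Then
$$\sigma_k=\frac1{|G|}\sum_{r\in G}\sigma_k^r\qquad\text{and}\qquad\Lambda_j\ge|G|\ \text{ for all }j.$$

**Claim 9.** *Every profile in the support of $\sigma$ yields $x$ and no transfers.*

*Proof.* Let $m_i\in\operatorname{supp}\sigma_i^{r_i}$ for each $i$. Choose $B$ containing $r_1,\dots,r_I$, and let $\theta^B=(\pi_B,\theta_{-k})$, so that $f(\theta^B)=x$.

For $r\in B$, the type $\pi_B$ is pointwise at least $\rho_r$, with equality at $x$. So for $r\in B\cap G$ we have $R^{\alpha^r}_{\theta^B}\ge R^{\alpha^r}_{\theta^r}\ge0$ at every good profile. Adding a small multiple of $\sum_{r\in B\cap G}\alpha^r$ to a certificate at $\theta^B$ therefore gives another certificate. Each $m_i$ lies in its support, so Lemma 5 applies. ∎

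**Claim 10.** *The profile $\sigma$ is a Nash equilibrium at $a$.*

*Proof.* All payoffs under $\sigma$ are zero. For a deviation $m_i$, take the expectation of $\sum_rR^{\alpha^r}_{\theta^r}/\lambda_k^r\ge0$ under $(m_i,\sigma_{-i})$. The terms of agents other than $i$ and $k$ vanish, since their types do not depend on $r$.

For $i=k$, Claim 9 gives $\sum_{r\in G}U_k(m_k,\sigma_{-k};\theta^r)\le0$. Each $B'$ omits some element of $G$. The average of the $\rho_r$ at $B'$ is therefore at least $(-I+2I+1)/(I+1)=1$. Hence the deviation does not help type $h$.

For $i\ne k$, let $q$ be the probability of an alternative other than $x$ under $(m_i,\sigma_{-i})$. Agent $k$'s terms sum to at most $|G|(2I+2)q$. This is because his transfers cancel and his values lie in $[-1,2I+1]$. Since $\Lambda_i\ge|G|$, the deviation earns type $\theta_i$ at most $(2I+2)q$. Type $l$ values every alternative other than $x$ at least $2I+2$ below $\theta_i$, so the deviation earns him at most zero. ∎

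### 3.4 Proof of Theorem 3(b)

Let $\Theta=\{1,\dots,I+1\}^I$, and give every agent a different type in each state. For $c\neq a$, let $\kappa(c,a)$ be the first coordinate in which they differ. The alternatives are the states themselves, together with one alternative $e_{c,a}$ for each ordered pair of distinct states. With $\eta=1/40$, set
$$v_i(c,\theta)=-\mathbf 1[\theta=c],\qquad v_i(e_{c,a},\theta)=-(1-\eta)\,\mathbf 1[\theta=c]+2\eta\,\mathbf 1[\theta=a,\ i=\kappa(c,a)].$$
Let $f(\theta)=\theta$, with no transfers.

For $\theta\neq\theta'$, put $k=\kappa(\theta,\theta')$ and $d_i=v_i(\cdot,\theta)-v_i(\cdot,\theta')$. We use only the following properties, all of which survive small perturbations.

1. For $i\ne k$, the alternative $\theta'$ is the unique maximizer of $d_i$, and $\theta$ is its unique minimizer.
2. The alternative $\theta'$ does not maximize $d_k$. Hence $f$ is Maskin monotonic.
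3. We have $|d_i-d|<1/10$ for all $i$. Here $d$ equals $1$ on $\theta'$ and the $e_{\theta',\cdot}$, equals $-1$ on $\theta$ and the $e_{\theta,\cdot}$, and equals $0$ elsewhere.

Suppose a mechanism implements $f$ in CCE. By $(\dagger)$, there are $\theta\ne\theta'$ such that $k=\kappa(\theta,\theta')$ has the smallest weight in both certificates. Denote these by $(\lambda_i\sigma_i)_i$ and $(\lambda_i'\sigma_i')_i$.

At $\theta$, the profile $\sigma'$ is bad, and by property 1 only $k$ can gain by deviating from it. Thus $\lambda_k>0$, and symmetrically $\lambda'_k>0$. So all weights are positive.

For $S\subseteq\mathcal I$, let $\sigma^S$ use $\sigma_i$ on $S$ and $\sigma_i'$ elsewhere, and let $y^S$ be its lottery. For $i\notin S$, put $w_{i,S}=U_i(\sigma^{S\cup i};\theta')-U_i(\sigma^S;\theta')$. The two certificates give
$$\sum_{i\notin S}\lambda_i\big[w_{i,S}+d_i(y^{S\cup i})-d_i(y^S)\big]\ge0,\qquad\sum_{i\in S}\lambda_i'\,w_{i,S\setminus i}\le0.$$
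Let $\mu(S)=\prod_{i\in S}\lambda_i/\lambda_i'$, so that $\mu(S)\lambda_i=\mu(S\cup i)\lambda_i'$. Multiply both inequalities by $\mu(S)$. Sum the first over $|S|=r$ and the second over $|S|=r+1$. Eliminating the $w$'s gives, for $0\le r<I$,
$$\sum_{|S|=r}\ \sum_{i\notin S}\mu(S)\,\lambda_i\big[d_i(y^{S\cup i})-d_i(y^S)\big]\ge0.\tag{3}$$

For $r=0$, this says that the losses $d_i(\theta')-d_i(y^{\{i\}})$ have a nonpositive $\lambda$-weighted sum. They are nonnegative for $i\ne k$, and at least $-1/5$ for $i=k$. Since $\lambda_k$ is the smallest weight, every loss is at most $1/5$. Property 3 now gives $d_j(y^{\{i\}})\ge1/2$ for all $i,j$.

Symmetrically, the case $r=I-1$ gives $d_j(y^{\mathcal I\setminus i})\le-1/2$ for all $i,j$.

For $I=2$ these two bounds contradict each other. For $I=3$ they make every term of (3) with $r=1$ negative. This completes the proof of Theorem 3. ∎

## 4 Appendix

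### Proof of Lemma 2

Put $d_\tau=v_i(\cdot,\tau)-v_i(\cdot,\tau^\circ)$. The option $(y,-v_i(y,\tau^\circ)-e)$ is worth $d_\tau(y)-e$ to type $\tau$.

Choose $e>0$ and, for each challenger $\tau$, a lottery $w_\tau$ with $d_\tau(w_\tau)>\max_Yd_\tau+e$. Let $z_\tau$ maximize $d_\tau$ among these finitely many lotteries, and put $o_\tau=(z_\tau,-v_i(z_\tau,\tau^\circ)-e)$.

Each challenger weakly prefers $o_\tau$ to every $o_{\tau'}$, and strictly prefers it to every basic option. Any other type $\tau$ obtains $\sup d_\tau$ from a basic option, and at most $\sup d_\tau-e$ from any $o_{\tau'}$.

Now replace $o_\tau$ by $(1-\delta)o_\tau+\delta(y_i(\tau),0)$. For small $\delta>0$ the strict comparisons persist, and Lemma 1 makes the weak ones strict. ∎

### Proof of Lemma 4

We use two freedoms. Adding a function of $m_{-i}$ to $i$'s transfer changes no regret, so transfers at unanimous profiles can be set at will. Also, because a scheme's inequalities are strict, its lotteries at non-unanimous profiles can be made interior.

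We induct on the number of agents in $J$ whose type varies within some set of $\mathcal C$. If there are none, all the sets are singletons and there is nothing to prove.

Otherwise pick such an agent $k$, and divide each $C\in\mathcal C$ into *parts* $C_\tau=\{\theta\in C:\theta_k=\tau\}$. By induction, the parts have *old* schemes with common weights $\lambda$. Make their non-unanimous lotteries interior. Normalize them so that, at unanimous profiles, $k$'s payoff and everyone else's transfer are zero.

We keep $\lambda_j$ for $j\ne k$ and give $k$ a new weight $\Lambda$. Take the tests of Lemma 3 for $J\setminus\{k\}$. Let $\varepsilon>0$ be smaller than all the positive sums that the lemma provides. We use constants $1\ll K_1\ll K_2\ll\Lambda$.

Fix $C$. For $m\in C^J$, put $\tau(m)=m_{k,k}$. Call $m$ *internal* if all reports lie in one part. Call it a *dissent* by $j\ne k$ if $j$ reports $a$, everybody else reports $c$, and $a_k\ne c_k$.

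**Lotteries and the transfer to $k$.** For each $m_{-k}$, apply Lemma 2 to agent $k$ with the following data.

- If all reports in $m_{-k}$ lie in one part $C_{\tau^\circ}$, let $Y$ consist of the old lotteries at $(b,m_{-k})$ for $b\in C_{\tau^\circ}$.
- If one agent $j$ reports $a$ and the rest report $c$, with $a_k\ne c_k$, let $\tau^\circ=c_k$ and $Y=\{z_j(c,a)\}$. This is unambiguous because $|J\setminus\{k\}|\ge3$.
- Otherwise take any $\tau^\circ$ and $Y=\{\bar y\}$.

A report by $k$ with own type $\tau^\circ$ selects the corresponding basic option. At an internal profile, $k$ also receives $\lambda_k/\Lambda$ times his old payoff. A report with any other own type selects that type's best option, and $k$ pays a further $\varepsilon/\Lambda$.

By Lemma 2, agent $k$'s weighted regret is always at least $-O(1)$. If $\tau(m)\ne\theta_k$, it is positive and of order $\Lambda$, with one exception. The exception is that $m_{-k}$ is unanimous on some $c$, the type $\theta_k$ does not challenge $c$, and $m$ selects the basic option with lottery $\ell(c)$. There is no other exception because every other lottery in the sets $Y$ is interior.

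**The other transfers.**

- At internal profiles, they are the old transfers.
- At a dissent by $j$, agent $j$ receives $s_j(c,a)$, and each agent other than $j$ and $k$ pays $K_1$.
- At all other profiles, each $j\ne k$ pays $K_2$ if $m_j\notin C_{\tau(m)}$, and an additional $K_1$ if $m_{-k}$ is unanimous.

Fix $\theta\in C$ and $m\ne(\theta,\dots,\theta)$. We show that $R_\theta(m)>0$.

*Case 1: $m_{-k}$ is unanimous on $c$, and $\tau(m)\ne c_k$.* If $\theta=c$, only $k$ has nonzero regret, and its weighted value is at least $\varepsilon$. If $\theta\ne c$, each $j\neq k$ pays $K_1+K_2$. His deviation leads neither to an internal profile nor to a dissent, and it breaks the unanimity of $m_{-k}$. So he saves at least $K_1$, which outweighs the $O(1)$ losses.

*Case 2: Case 1 does not hold, and $\tau(m)\neq\theta_k$.* Agent $k$'s term of order $\Lambda$ dominates, unless $m$ is unanimous on some $c$ that $\theta_k$ does not challenge. In that event his weighted regret is $-\varepsilon$, and $J\setminus\{k\}$ contains a whistle-blower. The other agents' deviations lead to dissents, and their weighted regrets sum to $\sum_{j\ne k}\lambda_j\gamma_j(\theta)>\varepsilon$.

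*Case 3: Case 1 does not hold, and $\tau(m)=\theta_k$.* If $m$ is internal, so are all deviations from it, and $R_\theta(m)$ is the old weighted regret.

Suppose $m$ is a dissent by $j$ from $c$. If $\theta=c$, then $R_\theta(m)=-\lambda_j\gamma_j(c)>0$. If $\theta\neq c$, each agent other than $j$ and $k$ saves $K_1$ by deviating, and the remaining terms are $O(1)$.

At any other profile, some $j\ne k$ pays $K_2$. Since $\theta\in C_{\tau(m)}$, nobody pays $K_2$ after deviating. All the remaining terms are $O(K_1)$.

One choice of $K_1$, $K_2$ and $\Lambda$ works for all the finitely many sets $C$. Renormalizing the transfers at unanimous profiles completes the induction. ∎
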